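\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random covering by open sets and by rectangles]{Random covering by open sets, and by rectangles on self-similar carpets}
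\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure Hausdorff measure, for every gauge, of the limsup of any sequence of independent random open subsets of $\R^d$. This gives the dimension of random covering sets for every driving measure and every sequence of open shapes. For rectangles on a base-$b$ carpet, we obtain explicit formulas for all self-similar measures and all shrinking rates, and we find the critical Hausdorff measure when the centres follow the Ahlfors-regular measure.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of metric approximation is to measure the set of points that lie in infinitely many members of a sequence of small sets. In the random version, one takes an i.i.d.\ sequence $(X_n)$ of law $\mu$ on $\R^d$ and open sets $O_n$, and one studies
\[
E=\limsup_{n\to+\infty}\,(X_n+O_n).
\]
When $\mu$ is the Lebesgue measure on the torus, Feng, Järvenpää, Järvenpää and Suomala \cite{FJJS} proved that, almost surely,
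\begin{equation}\label{eq:FJJS}
\dim_H E=\inf\Big\{s:\ \sum_{n\ge1}\HH^s_\infty(O_n)<+\infty\Big\}.
\end{equation}
They also treated measures that are not purely singular; see \cite{EB} for a version in groups.

For singular measures, the known results are incomplete even for the balls $O_n=B(0,n^{-\tau})$. The dimension equals $1/\tau$ when $1/\tau$ is at most the upper Hausdorff dimension of $\mu$ \cite{JJMS}, and it is known for Gibbs measures \cite{Seu}; see \cite{FST,BKT} for centres along orbits. For a general $\mu$, Järvenpää, Myllyoja and Seuret \cite{JMS} bounded it from below and from above by two multifractal quantities, and they disproved the formula conjectured by Ekström and Persson \cite{EP}. They also characterised the compact sets that $E$ meets. The companion question of which sets $E$ covers was recently solved for balls on the line by Anttila and Myllyoja \cite{AM}.

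Rectangles with singular centres were studied in products of regular spaces in \cite{EJJS}, and on carpets by Daviaud \cite{Dav}, whose work is our starting point. Let $K\subset[0,1]^2$ be a base-$b$ missing digit set of dimension $s_0$, and set
\begin{equation}\label{eq:W}
R_n=X_n+(-n^{-\tau_1},n^{-\tau_1})\times(-n^{-\tau_2},n^{-\tau_2}),\qquad W=\limsup_{n\to+\infty}R_n .
\end{equation}
The main theorem of \cite{Dav} computes $\dim_HW$ when the centres follow the Ahlfors-regular measure $\mu_0$ on $K$, or a $\mu_0$-typical orbit, and $1/s_0\le\tau_1\le\tau_2$. The formula has three regimes.

In this article, we remove the assumptions on the measure, on the shapes and on the rates. For every $\mu$ and all open sets $O_n$, we prove that, almost surely,
\begin{equation}\label{eq:intro}
\dim_HE=\inf_{\R^d=\bigcup_iF_i}\ \sup_{i}\ \inf\Big\{s:\ \sum_{n\ge1}\int\HH^s_\infty\big(F_i\cap(x+O_n)\big)\,d\mu(x)<+\infty\Big\},
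\end{equation}
where the first infimum runs over countable decompositions. Thus \eqref{eq:FJJS} survives in full generality, once it is modified in the way that turns upper box dimension into packing dimension. Formula \eqref{eq:intro} follows from Theorem \ref{thm:general}, which gives the exact value of $\HH^h(L\cap\limsup A_n)$ for all independent random open sets $A_n$, all analytic sets $L$ and all gauges $h$.

On carpets, we also prove three explicit results.
\begin{itemize}
\item Theorem \ref{thm:bernoulli} gives $\dim_HW$ for every self-similar measure on $K$ and all $0<\tau_1<\tau_2$, for independent centres and for orbits.
\item Theorem \ref{thm:ahlfors} shows that for $\mu_0$ there are five regimes, and gives the Hausdorff measure of $W$ in its dimension. This measure is zero in the second regime and full in the other four.
\item Theorem \ref{thm:shapes} gives a zero--infinity law, governed by a single series, for small open sets of arbitrary shape with centres of law $\mu_0$.
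\end{itemize}

The main step is to compare the random sets with an independent copy of their union, using the strong subadditivity of net contents. The idea of comparing with a sample comes from stochastic optimisation \cite{GPRS}, and the deletion argument of Lemma \ref{lem:first} is in the spirit of \cite{CVZ}. The passage from contents to limsup sets follows Falconer \cite{Fal}; see \cite{Dav2,EB,He} for related principles.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:tools} contains the content estimates, and Section \ref{sec:proofs} the proofs of the theorems.

\section{Preliminaries and notations}\label{sec:prelim}

The space $\R^d$ carries the supremum norm. Balls are closed and have positive radius, and $|B|$ is the diameter of $B$. An integer $b\ge2$ is fixed, and $\log$ is the logarithm in base $b$. The total mass of a measure $\nu$ is $\|\nu\|$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on the fixed data, and $f\asymp g$ if $f\lesssim g\lesssim f$. For probability vectors,
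\[
H(P)=-\sum_aP_a\log P_a,\qquad \KL(P\|p)=\sum_aP_a\log(P_a/p_a).
\]

\subsection{Geometric measure theory}

A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$. For $t\in(0,\infty]$, $\HH^h_t(F)$ is the infimum of $\sum_ih(|B_i|)$ over the countable covers of $F$ by balls with $|B_i|\le t$. The Hausdorff content is $\HH^h_\infty$ and the Hausdorff measure is $\HH^h=\lim_{t\to0}\HH^h_t$. For $h(r)=r^s$ with $s\ge0$, we write $\HH^s_\infty$ and $\HH^s$.

\subsection{Self-similar carpets and their coding}

Let $\A\subset\{0,\dots,b-1\}^d$ have $N\ge2$ elements. Set $\Sigma=\A^\N$ and $\pi(\omega)=\sum_{i\ge1}\omega_ib^{-i}$. The \emph{missing digit set} $K=\pi(\Sigma)$ has dimension $s_0=\log N$. A positive probability vector $p$ on $\A$ defines the measure $\bar\mu=p^{\otimes\N}$ on $\Sigma$ and the \emph{self-similar measure} $\mu=\pi\bar\mu$ on $K$. For the uniform vector, we write $\bar\mu_0$ and $\mu_0$.

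A finite word $w$, possibly empty, has length $|w|$, prefixes $w|j$ and cylinder $[w]$. The clopen subsets of $\Sigma$ are the finite unions of cylinders, so there are countably many of them. Given a gauge $h$, put $h_w=h(b^{-|w|})$. The \emph{cost} of a family $\C$ of cylinders is $\sum_{[w]\in\C}h_w$. For $S\subset\Sigma$, let $M(S)$ be the infimum of the costs of the covers of $S$ by cylinders, and set
\[
M^*(S)=\lim_{k\to\infty}\sum_{|w|=k}M(S\cap[w]).
\]
Two cylinders are nested or disjoint, so covers may always be taken disjoint. The $k$-th sum above is the infimum of the costs of the covers by cylinders of length at least $k$. Note that $M(S)=0$ implies $M^*(S)=0$.

The set $\pi[w]$ lies in a ball of diameter $b^{-|w|}$. A ball $B$ with $b^{-k}\le|B|<b^{1-k}$ meets at most $(b+2)^d$ of the sets $\pi[w]$ with $|w|=k$. Hence, for all $S\subset\Sigma$,
\begin{equation}\label{eq:compare}
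M(S)\asymp\HH^h_\infty(\pi S),\qquad M^*(S)\asymp\HH^h(\pi S).
\end{equation}

\subsection{Random open sets}

A \emph{random open set} $A$, in $\R^d$ or in $\Sigma$, is a random variable with open values such that $\{C\subset A\}$ is an event for every compact set $C$. Independence and tail $\sigma$-algebras refer to these events. The sets $X_n+O_n$ are examples. If $G$ is a random open subset of $\Sigma$ and $S\subset\Sigma$ is arbitrary, then $M(G\cap S)$ is measurable by Lemma \ref{lem:basic}(2) below. Expectations of $\HH^h_\infty$ are understood as outer expectations. For a sequence $(G_n)$, we write $G_{\ge n_0}=\bigcup_{n\ge n_0}G_n$.

\section{Main results}\label{sec:main}

\subsection{Random covering by arbitrary open sets}

\begin{definition}
Let $(A_n)$ be random open subsets of $\R^d$ and $h$ a gauge. A set $F\subset\R^d$ is \emph{summable} if
\[
\sum_{n\ge1}\E\,\HH^h_\infty(A_n\cap F)<+\infty .
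\]
We denote by $\I_h$ the family of countable unions of summable sets.
\end{definition}

The family $\I_h$ is deterministic, and it depends only on the law of each $A_n$ taken separately. It is closed under subsets and countable unions, and it contains the $\HH^h$-null sets. In particular, a monotone set function of $L\setminus I$ attains its infimum over $I\in\I_h$.

\begin{theorem}\label{thm:general}
Let $(A_n)$ be independent random open subsets of $\R^d$ and $E=\limsup_nA_n$. For every gauge $h$ and every analytic set $L\subset\R^d$, almost surely,
\[
\HH^h(E\cap L)=\min\big\{\HH^h(L\setminus I):\ I\in\I_h\big\}.
\]
In particular, $\HH^h(E\cap L)$ is almost surely zero if $L\in\I_h$, and almost surely positive otherwise.
\end{theorem}

Taking $h(r)=r^s$ gives the following statement, which contains \eqref{eq:intro}.

\begin{corollary}\label{cor:dim}
Under the same assumptions, almost surely,
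\[
\dim_H(E\cap L)=\inf_{L=\bigcup_iF_i}\ \sup_i\ \inf\Big\{s\ge0:\ \sum_{n\ge1}\E\,\HH^s_\infty(A_n\cap F_i)<+\infty\Big\}.
\]
\end{corollary}

As an illustration, we recover \eqref{eq:FJJS} at the level of measures.

\begin{corollary}\label{cor:leb}
Let $(X_n)$ be i.i.d.\ with a law $\mu$ that is not purely singular. Let $O_n\subset B(0,r_n)$ be open, with $r_n\to0$, and assume that $h(r)r^{-d}\to+\infty$ as $r\to0$. Then $\HH^h(\limsup_n(X_n+O_n))$ is almost surely $0$ or $+\infty$, according as $\sum_n\HH^h_\infty(O_n)$ converges or diverges.
\end{corollary}

\begin{remark}
(1) For balls of radii $n^{-\tau}$, Corollary \ref{cor:dim} gives the exact value of the dimension that is bounded in \cite{JMS}. The formula is variational; it is not a function of a multifractal spectrum.

(2) With $h\equiv1$, we find that $E$ almost surely misses the analytic set $L$ if and only if $L$ is a countable union of sets $F$ with $\sum_n\PP(A_n\cap F\ne\emptyset)<+\infty$. For compact $L$ and $A_n=X_n+O_n$, a transfinite criterion was given in \cite{JMS}.
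\end{remark}

\subsection{Random covering of self-similar carpets by rectangles}

Let $d=2$. The \emph{row} of a digit $(i,j)\in\A$ is $j$. Let $N_j$ be the number of digits in row $j$, and $J=\{j:N_j>0\}$. For a self-similar measure $\mu$ with weights $p$, put $q_j=\sum_ip_{(i,j)}$ for $j\in J$. The centres are $X_n=\pi(\omega^n)$, in one of two models:
\begin{itemize}
\item the $\omega^n$ are independent with law $\bar\mu$;
\item $\omega^n=\omega_{n+1}\omega_{n+2}\cdots$, where $\omega$ has law $\bar\mu$. Then $(X_n)$ is the orbit of a $\mu$-typical point under multiplication by $b$ modulo $1$.
\end{itemize}
Let $W$ be given by \eqref{eq:W}; note that $W\subset K$. Equal exponents give balls, and the two axes can be exchanged, so we assume $0<\tau_1<\tau_2$. Set
\[
\gamma=1/\tau_1,\qquad\tau=\tau_2/\tau_1,\qquad\sigma=\tau-1 .
\]

Take probability vectors $P$ on $\A$ and $Q$ on $J$, a number $\rho\in[0,\sigma]$, and $e,e'$ with $\{e,e'\}=\{0,b-1\}$. We allow $\rho>0$ only if $J$ contains $0$, $b-1$ and two consecutive integers. With $\ell(Q)=\sum_jQ_j\log N_j$, define
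\begin{align*}
\Gamma&=\gamma-\KL(P\|p)-(\sigma-\rho)\KL(Q\|q)+\rho\log q_e,\\
c_1&=\min\{H(P),\Gamma\},\\
c_2&=\min\{H(P)+(\sigma-\rho)H(Q),\ \Gamma\}+(\sigma-\rho)\ell(Q),\\
c_3&=c_2+\rho\log N_{e'}.
\end{align*}
The terms involving $e$ and $e'$ are omitted when $\rho=0$.

\begin{theorem}\label{thm:bernoulli}
For every self-similar measure $\mu$ on $K$ and all $0<\tau_1<\tau_2$, in both models, almost surely,
\[
\dim_HW=\max_{P,Q,\rho,e}\ \min\Big\{c_1,\ \frac{c_2}{\tau-\rho},\ \frac{c_3}{\tau}\Big\}.
\]
\end{theorem}

The parameter $\rho$ accounts for carries: a rectangle whose centre has a long run of digits in row $e$ also covers points with a long run in row $e'$.

Now take $\mu=\mu_0$, so that $q_j=N_j/N$. Put
\[
T(t)=-\log\sum_{j\in J}q_j^t,\qquad\kappa_t=T'(t),\qquad\Delta_t=T(t)-(t-1)\kappa_t,\qquad Q^t_j=q_j^tb^{T(t)}.
\]
Then $\kappa_t=s_0-\ell(Q^t)\in[0,s_0]$ and $\Delta_t=\KL(Q^t\|q)=\kappa_t-H(Q^t)$. If the numbers $N_j$, $j\in J$, are all equal, then $\kappa_t$ is constant and $\Delta_t=0$. Otherwise, on $[1,2]$, $\kappa_t$ is positive and strictly decreasing, and $\Delta_t$ increases strictly from $\Delta_1=0$. The thresholds
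\[
\gamma_1=s_0-\kappa_1,\quad\gamma_2=s_0-\kappa_2+\sigma\Delta_2,\quad\gamma_3=s_0+\sigma\kappa_2,\quad\gamma_4=s_0+\sigma\kappa_1
\]
therefore satisfy $\gamma_1\le\gamma_2\le\gamma_3\le\gamma_4$.

\begin{theorem}\label{thm:ahlfors}
Let $\mu=\mu_0$ and $0<\tau_1<\tau_2$. In both models, almost surely, $\dim_HW=s$, where
\[
\begin{array}{rll}
\mathrm{(I)}& s=\gamma&\text{if }\gamma\le\gamma_1,\\[2pt]
\mathrm{(II)}& s=s_0-\kappa_t&\text{if }\gamma_1<\gamma<\gamma_2,\ \ \gamma=s_0-\kappa_t+\sigma\Delta_t,\ \ t\in(1,2),\\[2pt]
\mathrm{(III)}& s=\big(\gamma+\sigma(s_0-T(2))\big)/\tau&\text{if }\gamma_2\le\gamma<\gamma_3,\\[2pt]
\mathrm{(IV)}& s=s_0-\sigma\Delta_t/\tau&\text{if }\gamma_3\le\gamma<\gamma_4,\ \ \gamma=s_0+\sigma\kappa_t,\ \ t\in(1,2],\\[2pt]
\mathrm{(V)}& s=s_0&\text{if }\gamma\ge\gamma_4 .
\end{array}
\]
Moreover, almost surely, $\HH^s(W)=0$ in case {\rm(II)}, and $\HH^s(W)=\HH^s(K)$ in all the other cases.
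\end{theorem}

\begin{remark}
(1) The multifractal spectrum of the projection of $\mu_0$ on the vertical axis takes the value $\kappa_t-\Delta_t$ at $\kappa_t$. So for $\gamma\le s_0$ the dimension formula is the one of \cite{Dav}. Our proof does not use that result.

(2) Cases (II) and (IV) are nonempty exactly when the nonempty rows do not all have the same number of digits.

(3) As in \cite{AJW,Dav}, the content of a rectangle is a minimum over intermediate scales. Here this becomes the minimum of a random walk. Cases (I)--(III) match the classical regimes of branching processes in random environment; see \cite{GKV}.

(4) We do not determine the critical Hausdorff measure for $\mu\neq\mu_0$, beyond the criterion of Theorem \ref{thm:general} for independent centres.
\end{remark}

\subsection{Arbitrary shapes on self-similar carpets}

For $\mu_0$ and small sets, no decomposition is needed in \eqref{eq:intro}. For rectangles, the assumption on $(r_n)$ below reads $\tau_1>1/s_0$.

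\begin{theorem}\label{thm:shapes}
Let $K\subset\R^d$ be a missing digit set and let $(X_n)$ be i.i.d.\ of law $\mu_0$. Let $O_n\subset B(0,r_n)$ be open sets, with $\sum_nr_n^{s_0}<+\infty$. Let $h$ be a gauge such that $h(r)r^{-s_0}$ is nonincreasing. Then $\HH^h(\limsup_n(X_n+O_n))$ is almost surely $0$ or $+\infty$, according as
\[
\sum_{n\ge1}\int\HH^h_\infty\big(K\cap(x+O_n)\big)\,d\mu_0(x)
\]
converges or diverges.
\end{theorem}

\section{Some preliminaries to the proofs}\label{sec:tools}

\subsection{Content estimates}

The first lemma is classical (see \cite{Rog,YY}). We include the proof because we need it for arbitrary sets and gauges.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For all $S,S'\subset\Sigma$, $M(S\cup S')+M(S\cap S')\le M(S)+M(S')$.
\item If $S_k$ increases to $S$, then $M(S_k)\to M(S)$.
\item Every clopen set $U$ carries a measure $\nu$ with $\|\nu\|=M(U)$ and $\nu[x]\le h_x$ for all words $x$.
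\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\C$ and $\C'$ be disjoint covers of $S$ and $S'$. Let $\C\vee\C'$ consist of the maximal members of $\C\cup\C'$. Let $\C\wedge\C'$ consist of the other members together with those of $\C\cap\C'$. These two families cover $S\cup S'$ and $S\cap S'$, and their costs add up to the sum of the costs of $\C$ and $\C'$.

(2) Take disjoint covers $\C_k$ of $S_k$ of cost at most $M(S_k)+\eps2^{-k}$, and put $\C'_k=\C_1\vee\dots\vee\C_k$. Since $\C'_{k-1}\wedge\C_k$ covers $S_{k-1}$, induction shows that $\C'_k$ costs at most $M(S_k)+\eps(1-2^{-k})$. The maximal members of $\bigcup_k\C_k$ cover $S$, and each of them belongs to $\C'_k$ for all large $k$. So $M(S)\le\sup_kM(S_k)+\eps$.

(3) Give $\Sigma$ the mass $M(U)$, and share the mass of each $[x]$ among the cylinders $[xa]$ in proportion to $M(U\cap[xa])$. By subadditivity and induction, $\nu[x]\le M(U\cap[x])\le h_x$.
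\end{proof}

The next lemma says that, away from a controlled enlargement of $Z$, adding a set to $Z$ increases the content by a fixed fraction of the content added.

\begin{lemma}\label{lem:sat}
Let $Z\subset\Sigma$ and $0<\eps<1$. Let $Z^\eps$ be the union of the cylinders $[w]$ such that $M(Z\cap[w])>(1-\eps)h_w$. Then, for every $S\subset\Sigma$,
\[
(1-\eps)M(Z^\eps)\le M(Z),\qquad\eps M(S\setminus Z^\eps)\le M(Z\cup S)-M(Z).
\]
\end{lemma}

\begin{proof}
Call the cylinders that define $Z^\eps$ saturated. Take a cover of $Z$ and a maximal saturated cylinder $[w]$ that lies in no member of the cover. The members that meet $[w]$ are contained in it, and together they cost more than $(1-\eps)h_w$. Replace them by $[w]$. Doing so for all such $w$ gives a cover of $Z^\eps$ and multiplies the cost by at most $(1-\eps)^{-1}$.

Now let $\C$ be a cover of $Z\cup S$. Its unsaturated members cover $S\setminus Z^\eps$. Hence
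\[
M(Z)\le\sum_{[w]\in\C}M(Z\cap[w])\le\sum_{[w]\in\C}h_w-\eps M(S\setminus Z^\eps).\qedhere
\]
\end{proof}

\subsection{From contents to limsup sets}

A \emph{scheme} for $L\subset\Sigma$ is a family $(L_{\mathbf i})$, indexed by the finite sequences of integers, with three properties:
\begin{itemize}
\item $L_\emptyset=L$;
\item $L_{\mathbf ij}$ increases to $L_{\mathbf i}$ as $j\to\infty$;
\item $\bigcap_k\overline{L_{i_1\dots i_k}}\subset L$ for every infinite sequence $(i_k)$.
\end{itemize}
A closed set has the constant scheme. If $L=f(\N^\N)$ with $f$ continuous, then the sets $L_{i_1\dots i_k}=f(\{y:y_1\le i_1,\dots,y_k\le i_k\})$ form a scheme, by a diagonal extraction. So every analytic set has one. This is the device used in Choquet's capacitability theorem \cite{Kec}.

\begin{lemma}\label{lem:inter}
Let $\Phi\le M$ be a monotone set function that is continuous along increasing sequences. Let $(L_{\mathbf i})$ be a scheme for $L$, and let $G^1,G^2,\dots$ be open sets such that
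\[
\Phi(L_{\mathbf i}\cap U\cap G^k)=\Phi(L_{\mathbf i}\cap U)\quad\text{for all }\mathbf i,\text{ all }k\text{ and all clopen }U .
\]
Then $M(L\cap U\cap\bigcap_kG^k)\ge\Phi(L\cap U)$ for every clopen set $U$.
\end{lemma}

\begin{proof}
Let $a<\Phi(L\cap U)$ and $U_0=U$. Suppose that $\Phi(L_{i_1\dots i_{k-1}}\cap U_{k-1})>a$. The open set $U_{k-1}\cap G^k$ is an increasing union of clopen sets. So the hypothesis and the continuity of $\Phi$ give a clopen set $U_k\subset U_{k-1}\cap G^k$, and then an integer $i_k$, with $\Phi(L_{i_1\dots i_k}\cap U_k)>a$.

The compact sets $C_k=\overline{L_{i_1\dots i_k}}\cap U_k$ decrease, and $M(C_k)>a$. Their intersection lies in $L\cap U\cap\bigcap_kG^k$. Cylinders are open, so any cover of this intersection covers some $C_k$, and hence costs more than $a$.
\end{proof}

Put $g_k=N^kh(b^{-k})$. Call $h$ \emph{regular} if $h(r)=r^{s_0}$, or if $g_k$ is nondecreasing and tends to infinity.

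\begin{proposition}\label{prop:full}
Let $h$ be regular, and let $(G_n)$ be random open subsets of $\Sigma$ with a trivial tail $\sigma$-algebra. Suppose that for some $c>0$,
\begin{equation}\label{eq:exp}
\E\,M(G_{\ge n_0}\cap[w])\ge c\,h_w\quad\text{for all }n_0\text{ and all }w .
\end{equation}
Then $\HH^h(\pi(\limsup_nG_n))=\HH^h(K)$ almost surely. This value is $+\infty$ if $g_k\to\infty$.
\end{proposition}

\begin{proof}
The decreasing limit of $M(G_{\ge n_0}\cap[w])$ as $n_0\to\infty$ is a tail variable. So it is almost surely constant, and it is at least $ch_w$ by bounded convergence. Thus, almost surely, each $G=G_{\ge n_0}$ satisfies $M(G\cap[w])\ge ch_w$ for all $w$.

Suppose that $h(r)=r^{s_0}$. Then $M^*$ is the outer measure associated with $\bar\mu_0$, and $\bar\mu_0(G\cap[w])\ge c\bar\mu_0[w]$ for all $w$. Martingale convergence gives $\bar\mu_0(G)=1$, and we conclude by \eqref{eq:compare}.

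Suppose that $g_k\to\infty$. Fix $w$, and choose $k\ge|w|$ with $cg_k\ge g_{|w|}$. Take a disjoint cover of $G\cap[w]$ by subcylinders of $[w]$. A member $[v]$ with $|v|\le k$ costs at least $g_{|w|}\bar\mu_0[v]$. If a cylinder $[v]\subset[w]$ of length $k$ lies in no member, then the members inside it cost at least $ch_v\ge g_{|w|}\bar\mu_0[v]$. The total cost is therefore at least $g_{|w|}\bar\mu_0[w]=h_w$. Hence $M(G\cap[w])=h_w$.

It follows that $M(G\cap U)=M(U)$ for every clopen $U$. Indeed, write $U$ as a disjoint union of cylinders, and take a cover of $G\cap U$. If one of these cylinders lies in no member of the cover, it can replace the members inside it at no extra cost.

Lemma \ref{lem:inter}, with $L=\Sigma$ and $\Phi=M$, now gives $M([w]\cap\limsup_nG_n)=h_w$ for all $w$. So $M^*(\limsup_nG_n)=\lim_kg_k=+\infty$.
\end{proof}

\subsection{A first moment criterion}

A family $(\nu_n)$ of random finite measures on $\Sigma$ is \emph{$C$-admissible} if each $\nu_n$ takes finitely many values and there are deterministic sets of indices $V(n)\ni n$ such that:
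\begin{itemize}
\item $\nu_n$ is independent of $(\nu_{n'})_{n'\notin V(n)}$;
\item $\sum_{n'\in V(n)}\nu_{n'}[x]\le Ch_x$ for every word $x$.
\end{itemize}

\begin{lemma}\label{lem:first}
Let $(\nu_n)$ be a finite $C$-admissible family, carried by a random open set $G$. If $\lambda=\sum_n\E\nu_n$ satisfies $\lambda[x]\le Ch_x$ for all $x$, then $\E M(G)\ge\|\lambda\|/(6C)$.
\end{lemma}

\begin{proof}
Put $\nu=\sum_n\nu_n$, and let $D$ be the union of the cylinders with $\nu[x]>2Ch_x$. Summing over the maximal ones gives $\lambda(D)\le\|\nu\|/2$. Define $D_n\subset D$ in the same way, with $\sum_{n'\notin V(n)}\nu_{n'}$ in place of $\nu$. By independence,
\[
\sum_n\E\,\nu_n(D_n)=\sum_n\E\big[(\E\nu_n)(D_n)\big]\le\E\,\lambda(D)\le\|\lambda\|/2 .
\]
So the measure $\nu'=\sum_n\nu_n|_{\Sigma\setminus D_n}$ satisfies $\E\|\nu'\|\ge\|\lambda\|/2$. If $\nu'[x]>0$, then $[x]\not\subset D_n$ for some $n$, and so $\nu'[x]\le\nu[x]\le3Ch_x$. Hence $M(G)\ge\|\nu'\|/(3C)$.
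\end{proof}

\begin{proposition}\label{prop:crit}
Let $h$ be regular, and let $(\nu_n)$ be $C$-admissible, with $\nu_n$ carried by $G_n$. Suppose that there are numbers $a_n\ge0$ with $\sum_na_n=+\infty$ such that, for each word $x$:
\begin{enumerate}
\item[(i)] $\E\nu_n[x]\le a_nN^{-|x|}+y_n(x)h_x$ for all $n$, where $y_n(x)\ge0$ and $\sum_ny_n(x)\le C$;
\item[(ii)] $\E\nu_n[x]\ge C^{-1}a_nN^{-|x|}$ for all large $n$.
\end{enumerate}
Then \eqref{eq:exp} holds.
\end{proposition}

\begin{proof}
Fix $w$ and $n_0$. Choose finitely many $t_n\in[0,1]$ with $\sum_nt_na_n=g_{|w|}$, using only indices $n\ge n_0$ for which (ii) holds at $x=w$. Let $\lambda=\sum_nt_n\E\nu_n|_{[w]}$, so that $\|\lambda\|\ge h_w/C$. If $[x]\subset[w]$, then
\[
\lambda[x]\le g_{|w|}N^{-|x|}+Ch_x\le(1+C)h_x .
\]
If $[x]\supset[w]$, then $\lambda[x]=\lambda[w]\le(1+C)h_x$. Apply Lemma \ref{lem:first} to the measures $t_n\nu_n|_{[w]}$.
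\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}

Both sides of the formula are additive over the half-open unit cubes, so we may assume that $L\subset[0,1]^d$. We take $\A=\{0,\dots,b-1\}^d$ and $G_n=\pi^{-1}A_n$. Call $S\subset\Sigma$ summable if $\sum_n\E M(G_n\cap S)<+\infty$. Since $\pi(G_n\cap S)=A_n\cap\pi S$, by \eqref{eq:compare} this holds if and only if $\pi S$ is summable. Let $\J$ be the family of countable unions of summable subsets of $\Sigma$. Let $m_*$ be the minimum in the statement.

\subsubsection{The upper bound}

If $S$ is summable, then almost surely
\[
M(S\cap\limsup_nG_n)\le\sum_{n\ge n_0}M(G_n\cap S)\longrightarrow0\qquad(n_0\to\infty).
\]
So each $I\in\I_h$ satisfies $\HH^h(E\cap L\cap I)=0$ almost surely. Taking for $I$ a minimiser gives $\HH^h(E\cap L)\le m_*$.

\subsubsection{The lower bound}

Define
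\[
\Phi(S)=\min_{I\in\J}M(S\setminus I).
\]
This is an analogue of the essential content of \cite{Dav2}, with $\J$ in place of the null sets of a measure. Countably many sets $S$ always have a common minimiser, namely the union of their minimisers. Together with Lemma \ref{lem:basic}(2), this shows that $\Phi$ is continuous along increasing sequences.

\begin{proposition}\label{prop:key}
For every $S\subset\Sigma$ and every $n_0$, almost surely, $\Phi(S\cap G_{\ge n_0})=\Phi(S)$.
\end{proposition}

\begin{proof}
Let $I$ be a common minimiser for the sets $S\cap U$ with $U$ clopen, and put $Y=S\setminus I$. By continuity, $\Phi(S\cap G)=M(Y\cap G)$ for every open set $G$. By minimality,
\begin{equation}\label{eq:kernel}
M(Y\setminus I')=M(Y)\quad\text{for every }I'\in\J .
\end{equation}
We must show that $Z=Y\cap G_{\ge n_0}$ satisfies $M(Z)=M(Y)$ almost surely.

For $n\ge n_0$, put $Z_n=Y\cap\bigcup_{n_0\le j<n}G_j$. Let $Z'$ and $Z'_n$ be the same sets built from an independent copy of the sequence $(G_n)$. Since $Z'_n\subset Z'$, Lemma \ref{lem:basic}(1) gives
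\[
M\big(Z'\cup(Y\cap G_n)\big)-M(Z')\le M\big(Z'_n\cup(Y\cap G_n)\big)-M(Z'_n).
\]
The sets $G_n$ are independent, so the right-hand side has the same law as $M(Z_{n+1})-M(Z_n)$. The sum of the expectations telescopes:
\[
\sum_{n\ge n_0}\E\Big[M\big(Z'\cup(Y\cap G_n)\big)-M(Z')\Big]\le M(Y)<+\infty .
\]
By Fubini's theorem, for almost every realisation of the copy, the same series converges when $Z'$ is frozen and the expectation is over $G_n$ only.

Fix such a realisation and $\eps\in(0,1)$. By the second inequality of Lemma \ref{lem:sat}, the set $Y\setminus(Z')^\eps$ is summable. By \eqref{eq:kernel} and the first inequality of that lemma,
\[
M(Y)=M\big(Y\cap(Z')^\eps\big)\le(1-\eps)^{-1}M(Z').
\]
Letting $\eps\to0$ gives $M(Z')=M(Y)$. Since $M(Z')$ and $M(Z)$ have the same law, the proof is complete.
\end{proof}

Fix a scheme for the analytic set $\tilde L=\pi^{-1}L$. Apply Proposition \ref{prop:key} to the countably many sets $\tilde L_{\mathbf i}\cap U$, and then Lemma \ref{lem:inter} with $G^k=G_{\ge k}$. Almost surely, for all $w$,
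\[
M\big(\tilde L\cap[w]\cap\limsup_nG_n\big)\ge\Phi(\tilde L\cap[w]).
\]
Let $I\in\J$ be a common minimiser for the sets $\tilde L\cap[w]$. Sum over $|w|=k$, let $k\to\infty$ and use \eqref{eq:compare}. We get, almost surely,
\[
\HH^h(E\cap L)\gtrsim M^*(\tilde L\setminus I)\gtrsim\HH^h(L\setminus\pi I)\ge m_* .
\]
This proves the theorem when $m_*=+\infty$.

Suppose that $m_*<+\infty$, and write $m_*=\HH^h(Y)$ with $Y=L\setminus I$ and $I\in\I_h$. Then $\theta(B)=\HH^h(Y\cap B)$ defines a finite Borel measure. Put $f(z)=\sum_n\PP(z\in A_n)$. For each $j$,
\[
\sum_n\E\,\HH^h_\infty\big(A_n\cap Y\cap\{f\le j\}\big)\le\int_{\{f\le j\}}f\,d\theta<+\infty .
\]
So $Y\cap\{f<\infty\}\in\I_h$, and minimality gives $\theta(\{f=\infty\})=m_*$. By the second Borel--Cantelli lemma, each $z$ with $f(z)=\infty$ lies in $E$ almost surely. Fubini's theorem then gives $\HH^h(E\cap L)\ge\theta(E)=m_*$ almost surely. \qed

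\begin{proof}[Proof of Corollary \ref{cor:leb}]
If the series converges, then $\R^d$ is summable. Assume that it diverges.

We first show that summable sets have measurable summable hulls. Let $S\subset\Sigma$. For $U$ clopen and $j\ge1$, choose an open set $V_{U,j}\supset S\cap U$ with $M(V_{U,j})\le M(S\cap U)+1/j$. The $G_\delta$ set $S'=\bigcap_{U,j}(V_{U,j}\cup(\Sigma\setminus U))$ contains $S$. It satisfies $M(S'\cap U)=M(S\cap U)$ for all clopen $U$, hence for all open $U$. So $S'$ is summable if $S$ is, and $\pi S'$ is analytic, hence Lebesgue measurable.

Let $\varphi\ne0$ be the density of the absolutely continuous part of $\mu$. By Lemma \ref{lem:basic} and \eqref{eq:compare}, for large $n$ the set $O_n$ carries a measure $\nu_n$ with $\|\nu_n\|\gtrsim\HH^h_\infty(O_n)$ and $\nu_n(B)\le h(|B|)$ for all balls $B$. Let $F$ be a Borel set with $\int_F\varphi>0$. Translations are continuous in $L^1$, so for large $n$,
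\begin{align*}
\E\,\HH^h_\infty\big(F\cap(X_n+O_n)\big)&\ge\int\nu_n(F-x)\varphi(x)\,dx\\
&=\int\!\!\int_F\varphi(z-y)\,dz\,d\nu_n(y)\ge\frac{\|\nu_n\|}2\int_F\varphi .
\end{align*}
Thus $F$ is not summable. By the previous paragraph, every $I\in\I_h$ meets $\{\varphi>0\}$ in a Lebesgue null set. Hence $\HH^h(\R^d\setminus I)=+\infty$, and Theorem \ref{thm:general} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bernoulli}}\label{sec:bern}

Here and in Section \ref{sec:ahl}, the gauge is $h(r)=r^s$ and $G_n=\pi^{-1}R_n$. Thus $W=\pi(\limsup_nG_n)$. In both models, the tail $\sigma$-algebra of $(G_n)$ is trivial by Kolmogorov's law. For $k\ge1$, put
\[
l_k=\lceil\tau k\rceil,\qquad m=m_k=l_k-k,\qquad\Lambda_k=\{n\in\N:b^{\gamma k}\le n<b^{\gamma(k+1)}\}.
\]
Then $0\le m-\sigma k<1$, and $\#\Lambda_k\asymp b^{\gamma k}$ for large $k$.

For $w\in\A^k$ and $u\in J^m$, the \emph{cell} $S(w,u)$ of order $k$ is the set of sequences that begin with $w$ and whose next $m$ digits lie in the rows $u_1,\dots,u_m$. Its projection lies in a closed $b$-adic rectangle of size $b^{-k}\times b^{-l_k}$. Two cells are \emph{neighbours} if these rectangles meet, so a cell has at most nine neighbours, itself included. Comparing side lengths gives two facts. Suppose that $\omega^n$ lies in a cell $S$ of order $k$.
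\begin{itemize}
\item If $n\in\Lambda_{k+1}$, then $G_n$ is contained in the union of the neighbours of $S$.
\item If $n\in\Lambda_{k-2}$, then $G_n$ contains all the neighbours of $S$.
\end{itemize}

Let $S(w,u)$ and $S(w',u')$ be neighbours. Their first $l_k$ rows, read as integers in base $b$, differ by at most $1$. So either $u=u'$, or $J$ contains two consecutive integers and
\begin{equation}\label{eq:carry}
(u,u')=(vje^r,\ vj'e'^r)\ \text{ with }|j-j'|=1,\qquad\text{or}\qquad(u,u')=(e^m,e'^m),
\end{equation}
where $\{e,e'\}=\{0,b-1\}$. When $u=u'$, we set $v=u$ and $r=0$. In the last case of \eqref{eq:carry}, $v$ is empty and $r=m$.

\subsubsection{The upper bound}

Let $s_*$ be the maximum in the statement, and let $s>s_*$. Call a cell of order $k$ \emph{visited} if it contains $\omega^n$ for some $n\in\Lambda_{k+1}$. Let $Y_k$ be the union of the neighbours of the visited cells. Then $\limsup_nG_n\subset\limsup_kY_k$, so it is enough to show that $\sum_k\E M(Y_k)<+\infty$.

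Sort the pairs of neighbours $(S,S')=(S(w,u),S(w',u'))$ according to $r$, $e$, $|v|$, and the letter frequencies $P$ of $w$ and $Q$ of $v$. If $v$ is empty, take $Q=q$. The number of classes is polynomial in $k$. Fix a class and put $\rho=\min\{r/k,\sigma\}$. This is an allowed parameter, and $r=\rho k+O(1)$, $|v|=(\sigma-\rho)k+O(1)$.

The class involves at most $b^{kH(P)}$ words $w$, and $\lesssim b^{k(H(P)+(\sigma-\rho)H(Q))}$ cells $S$. Each of these cells satisfies
\[
\#\Lambda_{k+1}\,\bar\mu(S)\asymp b^{k(\Gamma-H(P)-(\sigma-\rho)H(Q))}.
\]
So the expected number of visits to these cells is $\lesssim b^{k\Gamma}$.

Consider the cells $S'$ paired in this class with a visited cell $S$. Cover them by cylinders of length $k$, of length $l_k-r$, or of length $l_k$. The expected numbers of cylinders are $\lesssim b^{kc_1}$, $b^{kc_2}$ and $b^{kc_3}$ respectively. The expected content of the union of these cells is therefore
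\[
\lesssim\min\big\{b^{k(c_1-s)},\ b^{k(c_2-s(\tau-\rho))},\ b^{k(c_3-s\tau)}\big\}\le b^{-k(s-s_*)} .
\]
Summing over the classes and over $k$ gives the claim. Only the law of each $\omega^n$ was used, so both models are covered.

\subsubsection{The lower bound}

Fix $P,Q,\rho,e$ and $0<s<\min\{c_1,c_2/(\tau-\rho),c_3/\tau\}$. Then $s<H(P)\le s_0$, so $h$ is regular. We verify \eqref{eq:exp} for a given word $w_0$, using one large scale $k$.

If $\rho=0$, let $z$ and $z'$ be empty. Otherwise, let $z=je^r$ and $z'=j'e'^r$ have length $\lfloor\rho k\rfloor$, where $j,j'\in J$ and $j'-j$ equals $1$ if $e=b-1$ and $-1$ if $e=0$. Then $S(w,vz)$ and $S(w,vz')$ are always neighbours.

Let $\theta_k$ be the product probability measure on $[w_0]$ under which:
\begin{itemize}
\item the digits after $w_0$, up to position $k$, have law $P$;
\item each of the next $m-|z|$ digits has a row of law $Q$ and is uniform in its row;
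\item the next $|z|$ digits are uniform in the rows prescribed by $z'$;
\item all later digits are uniform in $\A$.
\end{itemize}
It is carried by cells $S'=S(w_0w,vz')$. Let $\eps>0$. Call such a cell of positive measure \emph{good} if, for every $i$, the letter counts in $w|i$ and $v|i$ differ from $iP$ and $iQ$ by at most $\eps i+B$. By the strong law of large numbers, we can fix $B$, independently of $k$ and $w_0$, so that the union $\G$ of the good cells has $\theta_k(\G)\ge1/2$.

For $n\in\Lambda_{k-2}$, set
\[
\nu_n=\frac{h_{w_0}\,\theta_k|_{S'}}{\#\Lambda_{k-2}\,\bar\mu(S)}\quad\text{if }\omega^n\in S=S(w_0w,vz)\text{ and }S'=S(w_0w,vz')\text{ is good},
\]
and $\nu_n=0$ otherwise. Then $\nu_n$ is carried by $G_n\cap[w_0]$, and $\lambda=\sum_n\E\nu_n=h_{w_0}\theta_k|_\G$.

Let $f_1$ and $f_2$ be the continuous piecewise affine functions on $[1,\infty)$ with the following initial values and slopes:
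\[
\begin{array}{c|c|ccc}
&\text{value at }1&[1,\tau-\rho]&[\tau-\rho,\tau]&[\tau,\infty)\\\hline
f_1&H(P)&H(Q)+\ell(Q)&\log N_{e'}&s_0\\
f_2&\Gamma&\ell(Q)&\log N_{e'}&s_0
\end{array}
\]
The values of $\min\{f_1,f_2\}$ at $1$, $\tau-\rho$ and $\tau$ are $c_1$, $c_2$ and $c_3$. Hence there is $\eps_0>0$ such that $f_i(t)\ge st+2\eps_0$ for all $t\ge1$ and $i=1,2$.

By the definition of good cells, if $k$ is large and $|x|=tk\ge k$, then
\[
\lambda[x]\le b^{-k(f_1(t)-O(\eps))},\qquad\nu_n[x]\le b^{-k(f_2(t)-O(\eps))}.
\]
For $|w_0|\le|x|\le k$, we have
\[
\lambda[x]\le Ch_{w_0}b^{-(H(P)-O(\eps))(|x|-|w_0|)},
\]
with $C$ independent of $k$ and $w_0$. Moreover, $\nu_n$ is carried by a single cylinder of length $k$. So, if $\eps$ is small enough, then $\lambda[x]\le Ch_x$ and $\nu_n[x]\le b^{-\eps_0k}h_x$ for every word $x$.

The measure $\nu_n$ depends only on the first $l_k$ digits of $\omega^n$. Take $V(n)=\{n'\in\Lambda_{k-2}:|n-n'|<l_k\}$. Since $2l_kb^{-\eps_0k}\le1$ for large $k$, the family is $1$-admissible in both models. Lemma \ref{lem:first} gives \eqref{eq:exp}, and Proposition \ref{prop:full} gives $\HH^s(W)=+\infty$ almost surely. \qed

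\subsection{Proof of Theorem \ref{thm:ahlfors}}\label{sec:ahl}

Put $\delta=s_0-s$, $\eta=\gamma-s_0$ and $q_u=\prod_iq_{u_i}$. A cell $S(w,u)$ has $\bar\mu_0$-measure $N^{-k}q_u$, and it meets $N^jq_{u|j}$ cylinders of length $k+j$. Hence
\[
M(S(w,u))\le b^{-sk}\phi(u),\qquad\text{where}\quad\phi(u)=\min_{0\le j\le m}b^{\delta j}q_{u|j}.
\]

Until Section \ref{sec:V}, we assume that $\gamma<\gamma_4$. Define exponents $\alpha,\beta\in[0,1]$, with $\alpha+\beta=t$, by the following table. Its last row follows directly from the value of $s$ and the range of $\gamma$.
\[
\begin{array}{c|cccc}
&\mathrm{(I)}&\mathrm{(II)}&\mathrm{(III)}&\mathrm{(IV)}\\\hline
(\alpha,\beta)&(1,0)&(1,t-1)&(1,1)&(t-1,1)\\
&\delta\ge\kappa_1,\ \eta<\sigma\kappa_1&\delta=\kappa_t&\delta\le\kappa_2,\ \eta<\sigma\kappa_2&\delta<\kappa_t,\ \eta=\sigma\kappa_t
\end{array}
\]
In each case, $0<s<s_0$ and
\begin{equation}\label{eq:crit}
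\delta+\alpha\eta+\sigma\big(\beta\delta-T(t)\big)=0 .
\end{equation}

Let $\tilde\PP$ be the law under which the letters of $u$ are independent with law $Q^t$. Consider the random walks
\[
\xi_j=\log q_{u|j}+\delta j,\qquad\zeta_j=\log q_{u|j}+\kappa_tj .
\]
The steps of $\xi$ have mean $\delta-\kappa_t$, and those of $\zeta$ are centred. In cases (II) and (IV), the steps are not constant. Since $\tilde\PP(u)=q_u^tb^{mT(t)}$, equation \eqref{eq:crit} gives, for every $\G\subset J^m$,
\begin{equation}\label{eq:tilt}
b^{(\delta+\eta)k}\sum_{u\in\G}q_u\phi(u)\asymp\tilde\E\Big[(b^{\eta k}q_u)^{1-\alpha}\,b^{\min_{j\le m}\xi_j-\beta\xi_m};\ u\in\G\Big].
\end{equation}

\subsubsection{The upper bound}

Let $Y_k$ be as in Section \ref{sec:bern}. The cell $S(w,u)$ is visited with probability $\lesssim\min\{1,b^{\eta k}q_u\}$. If $S(w',u')$ is one of its neighbours, then $q_u\le bq_{u'}$ or $\phi(u')\le b\phi(u)$. Indeed, in \eqref{eq:carry}, the first inequality holds if $N_e\le N_{e'}$, and the second holds otherwise. Therefore
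\[
\min\{1,b^{\eta k}q_u\}\phi(u')\le b\min\{1,b^{\eta k}q_u\}\phi(u)+b\min\{1,b^{\eta k}q_{u'}\}\phi(u').
\]
Summing over the pairs of neighbours gives
\begin{equation}\label{eq:up}
\E M(Y_k)\lesssim b^{\delta k}\sum_{u\in J^m}\min\{1,b^{\eta k}q_u\}\,\phi(u).
\end{equation}

This bound is also valid with any $s'>s$ in place of $s$, and $\delta'=s_0-s'$ in place of $\delta$. Bound the minimum by $(b^{\eta k}q_u)^\alpha$, and $\phi(u)$ by $(b^{\delta'm}q_u)^\beta$. The right-hand side is then $\lesssim b^{k(\delta'+\alpha\eta+\sigma(\beta\delta'-T(t)))}$, and the exponent is negative by \eqref{eq:crit}. Hence $\dim_HW\le s$.

\subsubsection{Case {\rm(II)}}

In Theorem \ref{thm:bernoulli}, take $P$ uniform, $Q=Q^t$ and $\rho=0$. Then $\Gamma=\ell(Q)=s$, so $c_1=s$ and $c_2=c_3=\tau s$. Hence $\dim_HW=s$.

Each value of $m$ arises from boundedly many $k$. So, by \eqref{eq:up} and \eqref{eq:tilt}, the equality $\HH^s(W)=0$ will follow from the convergence of
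\[
\sum_{m\ge0}\tilde\E\,b^{\min_{j\le m}\xi_j-\beta\xi_m}.
\]
Here $0<\beta<1$ and $\xi$ is centred. Cutting the walk at the first time it reaches its minimum, we write the series as
\[
\sum_{j\ge0}\tilde\E\big[b^{(1-\beta)\xi_j};\ \xi_j<\xi_i\ \forall i<j\big]\ \cdot\ \sum_{j\ge0}\tilde\E\big[b^{-\beta\xi_j};\ \xi_i\ge0\ \forall i\le j\big].
\]
The first sum runs over the strict descending ladder times. After reversing the order of the steps, the second runs over the weak ascending ladder times (see \cite[Chapter XII]{Fel}). Let $H_-<0$ and $H_+\ge0$ be the corresponding first ladder heights. The two sums are geometric series, with ratios $\tilde\E b^{(1-\beta)H_-}$ and $\tilde\E b^{-\beta H_+}$. Both ratios are less than $1$, since $H_+>0$ with positive probability. This settles case (II).

\subsubsection{The random measures, and the case of orbits}\label{sec:meas}

The following construction serves in all the remaining cases, including (V). Put $k'=\lfloor k/4\rfloor$. Call $w\in\A^k$ \emph{aperiodic} if $w|2k'$ has no period less than or equal to $k'$. The proportion of aperiodic words is at least $1-2N^{-k'}$.

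Let $\psi_k$ be functions on $J^{m_k}$ with $0\le\psi_k\le\phi$. We use only large values of $k$, all of the same parity. For such $k$ and $n\in\Lambda_{k-2}$, set
\[
\nu_n=b^{-sk}\psi_k(u)\,\bar\mu_0(\,\cdot\mid S)\quad\text{if }\omega^n\in S=S(w,u)\text{ with }w\text{ aperiodic}.
\]
In every other situation, set $\nu_n=0$. Then $\nu_n$ is carried by $G_n$. Since $\psi_k\le\phi$ and $s\le s_0$, we have $\nu_n[x]\le h_x$ for all $x$. For independent centres, the family is thus admissible with $V(n)=\{n\}$.

For orbits, take $V(n)=\{n'\in\Lambda_{k-2}:|n-n'|<l_k\}$. The blocks of indices in use are separated by exponentially long gaps, so the independence condition holds. If $|x|\ge2k'$, aperiodicity forces the indices $n'\in V(n)$ with $\nu_{n'}[x]>0$ to be more than $k'$ apart, so there are boundedly many of them. If $|x|<2k'$, then
\[
\sum_{n'\in V(n)}\nu_{n'}[x]\le2l_kb^{-sk}\lesssim h_x .
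\]
The family is therefore admissible for orbits too. In each case below, we check the other assumptions of Proposition \ref{prop:crit}. Proposition \ref{prop:full} then gives $\HH^s(W)=\HH^s(K)$.

\subsubsection{Cases {\rm(I)}, {\rm(III)} and {\rm(IV)}}

For a large constant $B$, let $\psi_k=\phi\,\mathbf 1_{\G_k}$, where
\[
\G_k=\Big\{u\in J^m:\ \log q_{u|j}+\frac{\eta j}\sigma\le B+\frac{\delta(m-j)}{2\sigma}\ \text{ for }0\le j\le m\Big\}.
\]
For $n\in\Lambda_{k-2}$, put $a_n=b^{-sk}\sum_{u\in\G_k}q_u\phi(u)$. If $|x|\le k$, then $\E\nu_n[x]$ equals $a_n$ times the $\bar\mu_0$-measure of the sequences in $[x]$ whose prefix of length $k$ is aperiodic. This gives (ii), and it gives (i) with $y_n(x)=0$.

If $|x|>k$, put $y_n(x)=\E\nu_n[x]/h_x$. Suppose first that $|x|=k+j$ with $j\le m$. Let $v$ be the word formed by the rows of the last $j$ digits of $x$, and let $i=m-j$. Then
\[
\sum_{n\in\Lambda_{k-2}}y_n(x)\lesssim\sum_{u\in\G_k,\ u|j=v}b^{\eta k}q_u\,\frac{\phi(u)}{b^{\delta j}q_v}.
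\]
On $\G_k$, the quantity $b^{\eta k}q_u$ is bounded, so it is $\lesssim(b^{\eta k}q_u)^\alpha$. Also, $\phi(u)\le(b^{\delta j}q_v)^{1-\beta}(b^{\delta m}q_u)^\beta$. Summing over the last $i$ letters of $u$ and using \eqref{eq:crit}, we get the bound
\[
(b^{\eta k}q_v)^\alpha\,b^{i(\beta\delta-T(t))}\asymp(b^{\eta j/\sigma}q_v)^\alpha\,b^{-i\delta/\sigma}\lesssim b^{-i\delta/(2\sigma)}.
\]
The last step uses that $v$ is a prefix of a word of $\G_k$; if it is not, the sum is empty. Beyond length $l_k$, each further digit multiplies $y_n(x)$ by $b^{-\delta}$. So, for some $c>0$,
\[
\sum_ny_n(x)\lesssim\sum_kb^{-c\,|\,|x|-l_k|}\lesssim1,
\]
which is (i).

The sum of the $a_n$ over $\Lambda_{k-2}$ is comparable to the quantity \eqref{eq:tilt} with $\G=\G_k$. It remains to show that the sum of these quantities over $k$ diverges. We then choose a parity for which it still diverges.

\smallskip
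\textbf{Cases (I) and (III).} Here $\alpha=1$ and $\eta<\sigma\kappa_t$. If $u\notin\G_k$, then for some $j\le m$,
\[
\zeta_j>\Big(\kappa_t-\frac\eta\sigma\Big)j+\frac{\delta(m-j)}{2\sigma}\gtrsim m .
\]
By Hoeffding's inequality, this has exponentially small probability.

In case (I), the integrand in \eqref{eq:tilt} equals $1$ when $\xi_j\ge0$ for all $j\le m$. In case (III), it equals $1$ when $\xi_{m-j}-\xi_m\ge0$ for all $j\le m$. In both cases, this event has probability $\tilde\PP(\vartheta>m)$, where $\vartheta$ is the first time that a walk with steps of nonnegative mean becomes negative. Wald's identity excludes $\tilde\E\vartheta<\infty$. Since $\tilde\PP(\vartheta>m)$ is monotone in $m$, we obtain $\sum_k\tilde\PP(\vartheta>m_k)=+\infty$.

\smallskip
\textbf{Case (IV).} Here $\beta=1$ and $b^{\eta k}q_u\asymp b^{\zeta_m}$. Put $\eps=\min\{\kappa_t-\delta,\delta/(2\sigma)\}>0$, and consider the event
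\begin{equation}\label{eq:event}
|\zeta_m|\le B/2,\qquad|\zeta_m-\zeta_j|\le B/2+\eps(m-j)\ \text{ for }0\le j\le m .
\end{equation}
On this event, $u\in\G_k$ and $\xi_j-\xi_m\ge-B/2$ for all $j$. So the integrand in \eqref{eq:tilt} is bounded below by a positive constant.

Let $m'=\lfloor m/2\rfloor$. By Chebyshev's inequality and the strong law of large numbers, there is $B'$ with the following property. For all large $B$, with probability at least $1/2$, we have $|\zeta_m-\zeta_{m'}|\le B'\sqrt m$ and the second condition in \eqref{eq:event} holds for all $j\ge m'$. This event depends only on the last $m-m'$ steps.

Condition on those steps, and apply the Berry--Esseen theorem \cite[Chapter XVI]{Fel} to $\zeta_{m'}$. For large $m$, the probability that $|\zeta_m|\le B/2$ is at least $(cB-C)m^{-1/2}$, where $c,C>0$ do not depend on $B$. Fix $B>2C/c$. For $j<m'$, the second condition in \eqref{eq:event} fails with exponentially small probability. So \eqref{eq:event} has probability $\gtrsim m^{-1/2}$, and the series diverges.

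\subsubsection{Case {\rm(V)}}\label{sec:V}

Now $s=s_0$, $\phi(u)=q_u$ and $\eta\ge\sigma\kappa_1$. In Section \ref{sec:meas}, take $\psi_k(u)=N^{-1}b^{-\eta k}$ if this number is at most $q_u$, and $\psi_k(u)=0$ otherwise. For $n\in\Lambda_{k-2}$, put $a_n=N^{-1}b^{-\gamma k}$, so that $\sum_na_n=+\infty$. The measure $\E\nu_n$ is $a_n$ times a restriction of $\bar\mu_0$, so (i) holds with $y_n=0$.

Since $\kappa_1\le s_0$, we have $\psi_k(u)>0$ whenever $\log q_u+\kappa_1m\ge0$. Under $\bar\mu_0$, the word $u$ is independent of $w$, and $\log q_u+\kappa_1m$ is a sum of $m$ centred i.i.d.\ variables. By the central limit theorem (or trivially, if these variables vanish), it is nonnegative with probability at least $1/3$ for large $k$. This gives (ii), and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:shapes}}

The limsup set lies in $K$, so the convergent case follows from Theorem \ref{thm:general}. Suppose that the series diverges. Its terms are at most $h(2r_n)$, so $h(r)r^{-s_0}$ is unbounded near $0$, and $h$ is regular. Write $X_n=\pi(\omega^n)$ and $G_n=\pi^{-1}(X_n+O_n)$. For large $n$, define $k=k_n$ by $b^{-k-1}<r_n\le b^{-k}$.

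For a word $w$, put $\pi_w=\sum_iw_ib^{-i}$. Let $\mathcal V$ be the set of vectors in $\{-1,0,1\}^d$ of the form $b^{|a|}(\pi_{a'}-\pi_a)$, where $a$ and $a'$ are words of equal length. For $z\in K$ and $\mathbf v\in\mathbb Z^d$, put
\[
U_n(z,\mathbf v)=\{\omega\in\Sigma:\ \pi(\omega)+\mathbf v\in z+b^kO_n\}.
\]
The content $M_n(z,\mathbf v)=M(wU_n(z,\mathbf v))$ does not depend on the prefix $w\in\A^k$.

Suppose that $\omega^n=w\omega'$ with $|w|=k$, and let $z=\pi(\omega')$. For each $w'\in\A^k$,
\[
G_n\cap[w']=w'U_n(z,\mathbf v),\qquad\text{where }\mathbf v=b^k(\pi_{w'}-\pi_w),
\]
and this set is empty unless $\mathbf v\in\mathcal V$. Thus $M(G_n)\le\sum_{\mathbf v\in\mathcal V}M_n(z,\mathbf v)$. Since $z$ has law $\mu_0$, there is $\mathbf v\in\mathcal V$ with
\[
\sum_n\int M_n(z,\mathbf v)\,d\mu_0(z)=+\infty .
\]
Fix words $a,a'$, of length $k_0$, that produce this $\mathbf v$.

Let $U'_n(z)$ be the union of the cylinders of length $j_n$ contained in $U_n(z,\mathbf v)$. By Lemma \ref{lem:basic}(2), we can choose $j_n$ so that replacing $U_n(z,\mathbf v)$ by $U'_n(z)$ keeps at least half of the $n$-th integral.

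If $k\ge k_0$ and $\omega^n=va\omega'$ with $|v|=k-k_0$, then $G_n$ contains the clopen set $va'U'_n(\pi\omega')$. In that case, let $\nu_n$ be the measure on this set given by Lemma \ref{lem:basic}(3). Otherwise, let $\nu_n=0$. The family is $1$-admissible with $V(n)=\{n\}$. The numbers $a_n=\E\|\nu_n\|$ satisfy, for large $n$,
\[
a_n\ge\tfrac12N^{-k_0}\int M_n(z,\mathbf v)\,d\mu_0(z),
\]
so their sum diverges. Finally, $\E\nu_n[x]=a_nN^{-|x|}$ if $|x|\le k_n-k_0$, and $\E\nu_n[x]\le N^{k_0-k_n}h_x$ otherwise. Since $\sum_nN^{-k_n}\lesssim\sum_nr_n^{s_0}<+\infty$, Propositions \ref{prop:crit} and \ref{prop:full} apply. \qed

\end{document}
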